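\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}
\title[On periodicity modulo $m$ for Laurent recurrences]
{On periodicity modulo $m$ for Gale--Robinson \\ and other Laurent recurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gale--Robinson recurrences, which include Somos-4 through Somos-7,
produce integers although each step involves a division. In 1992 Robinson
proved that Somos-4 and Somos-5 are periodic modulo every integer, leaving
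the higher orders open.

We prove that every Gale--Robinson sequence is eventually periodic modulo
every integer, and that Somos-7 is periodic from its first term. The proof
crosses the singularities of the recurrence modulo $p$ by following a
random nearby $p$-adic orbit. It makes no use of integrability, and it also
applies to Laurent recurrences of arbitrary degree. For those having a
constant or linear term we deduce the dynamical Mordell--Lang conjecture.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Somos-$k$ sequence begins with $k$ ones and continues by the rule
\[
x_nx_{n+k}=\sum_{1\le a\le k/2}x_{n+a}x_{n+k-a}.
\]
For $4\le k\le 7$ all of its terms are integers \cite{Ga}, a fact now
understood as an instance of the Laurent phenomenon of Fomin and Zelevinsky
\cite{FZ}. Our subject is the behavior of such sequences modulo an
integer $m$.

Let $k\ge2$, let $R$ be an integral domain, and let
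$P\in R[z_1,\ldots,z_{k-1}]$ be nonzero. Consider the recurrence
\begin{equation}\label{rec}
x_nx_{n+k}=P(x_{n+1},\ldots,x_{n+k-1}).
\end{equation}
Its \emph{generic solution} is the sequence of rational functions
$(X_n)_{n\in\Z}$ obtained from indeterminates $X_0,\ldots,X_{k-1}$. Any $k$
consecutive terms determine the others, so they are algebraically
independent. The recurrence is \emph{Laurent over $R$} if
$X_n\in R[X_0^{\pm1},\ldots,X_{k-1}^{\pm1}]$ for all $n\ge0$. In that case,
the \emph{solution with initial values} $\xi\in(R^\times)^k$ means the
sequence $x_n=X_n(\xi)$, $n\geq 0$. It satisfies \eqref{rec}, and it is
defined even if some of its terms vanish.

\begin{prop}[\cite{FZ}]\label{propFZ}
The \emph{Gale--Robinson recurrences}, given by
\[
P=\alpha z_az_{k-a}+\beta z_bz_{k-b}
\]
with $0<a<b\le k/2$, and by
\[
P=\alpha z_az_{k-a}+\beta z_bz_{k-b}+\gamma z_cz_{k-c}
\]
with $a,b,c$ distinct positive integers of sum $k$, are Laurent over
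$\Z[\alpha,\beta,\gamma]$.
\end{prop}

The property survives any specialization of the coefficients for which
$P\neq0$. Integer coefficients and initial values $1,\ldots,1$ give the
\emph{Gale--Robinson sequences}, among them Somos-4 through Somos-7.

Are these sequences periodic modulo $m$? The pigeonhole principle does not
decide the matter. If a prime $p$ divides $x_n$, then \eqref{rec} has a
singularity modulo $p$, and the residue of $x_{n+k}$ cannot be read from
the preceding $k$ residues. Nor does integrality suffice for rational
recurrences in general. The Catalan numbers satisfy
\[
C_{n+2}=\frac{2C_{n+1}(8C_n+C_{n+1})}{10C_n-C_{n+1}},
\]
and $C_n$ is odd exactly when $n+1$ is a power of $2$.

Robinson \cite{Ro} proved that Somos-4 and Somos-5 are periodic modulo every
$m$, and Swart \cite{Sw} studied the periods by means of elliptic curves.
Robinson's argument rests on nearby terms being coprime. This fails for
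Somos-6, where $x_6,x_8,x_{10}=3,9,75$, and the higher orders were left
open. Ustinov \cite{Us} settled Somos-6 by proving periodicity for sequences
of finite rank, that is, sequences obeying addition formulas like those of
theta functions. Beluhov \cite{Bl} has given finite rank identities in order
seven, which may offer another route to that case, and conjectured them for
Gale--Robinson sequences in general. Periodicity is also immediate when the
$X_n$ lie in a finitely generated ring of integer Laurent polynomials on
which the shift is an automorphism, as for acyclic cluster algebras
\cite{BFZ}. We know of no published result covering all Gale--Robinson
sequences.

Our results need neither addition formulas nor finite generation. Besides
the Laurent property, they depend only on which monomials occur in $P$.
Say that $P$ has
\begin{itemize}
\item \emph{type I} if it contains a monomial of degree $0$ or $1$;
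\item \emph{type II} if it contains a monomial $z_a^d$ with $\gcd(a,k)=1$;
\item \emph{type III} if it is a quadratic form which contains
$z_{k-a}z_{k-b}$ whenever it contains $z_az_b$.
\end{itemize}
We prove that for a recurrence of any of these types which is Laurent over
$\Z$, every solution with initial values prime to $m$ is eventually periodic
modulo $m$ (Corollary \ref{corInt}). Type III includes all Gale--Robinson
recurrences. For type I, and for Somos-4 through Somos-7, periodicity holds
from the first term.

In types I and II the remaining monomials are unrestricted. For example,
the recurrences
\[
x_nx_{n+2l}=x_{n+l}+\prod_{0<i<2l,\ i\ne l}x_{n+i}^{m_i},
\qquad m_i=m_{2l-i}\ge0,
\]
are Laurent \cite{FM} and have type I, however large the exponents. For
every Laurent recurrence of type I we also prove that a solution in
characteristic zero meets a given subvariety along finitely many arithmetic
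progressions, apart from a finite set (Theorem \ref{thmDML}). This is the
dynamical Mordell--Lang conjecture \cite{BGT} for the associated birational
maps of $k$-space.

The method comes from Glick's study \cite{Gl} of singularity confinement
\cite{GRP} for the pentagram map. Glick writes the iterates of that map in
terms of polynomials, which retain their meaning at a singular point. To
cross a singular patch he then follows a randomly chosen deformation of the
polygon, the choice having no effect on the outcome. We deform the initial
values in the same way, but $p$-adically. Almost every deformation can be
iterated forever, and the Laurent property makes its residues independent
of the choice. Where Glick finds the end of a singular patch by
combinatorics, we use the fact that the deformations form a set of positive
invariant measure. The total measure is infinite, but integrality forces
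orbits back into a set of finite measure, and Poincar\'e's recurrence
argument applies. For earlier links between confinement, the Laurent
property and reduction modulo $p$, see Hone \cite{Ho} and Kanki, Mada and
Tokihiro \cite{KMT}.

Section \ref{secBack} sets up the deformations and the invariant measure.
Section \ref{secTrop} studies the piecewise linear recurrence obeyed by
typical valuations. Section \ref{secRet} shows that deformed orbits return,
and Section \ref{secPer} deduces periodicity. Section \ref{secInt} treats
the growth of periods and the Mordell--Lang property. Appendix \ref{app}
contains a standard estimate for $p$-adic polynomials.

We write $v$ for the $p$-adic valuation, applied to vectors coordinatewise.
Vectors of length $k$ are indexed by $0,\ldots,k-1$. For $w\in\Z^k$ we put
$p^wy=(p^{w_0}y_0,\ldots,p^{w_{k-1}}y_{k-1})$. The shift operator on
sequences is $(Sw)_n=w_{n+1}$. A sequence is \emph{periodic} modulo $m$ if
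there is an $N\ge1$ with $x_{n+N}\equiv x_n$ for all $n\ge0$, and
\emph{eventually periodic} if this holds for all large $n$.

\section{Laurent recurrence background}\label{secBack}

Unless stated otherwise, $p$ is a prime and \eqref{rec} is Laurent over
$\Z_p$. The coefficients of $P$ need not be units. Let $M$ be the set of
exponent vectors $(m_1,\ldots,m_{k-1})$ of the monomials of $P$. Put
\[
T=(\Q_p^\times)^k,\qquad U=(\Z_p^\times)^k.
\]
Fix $\xi\in U$ and $e\ge1$, and let
\[
x_n=X_n(\xi),\qquad B=\xi+p^e\Z_p^k\subseteq U.
\]
The points of $B$ are our deformations of $\xi$. The first lemma says that
it does not matter which one is used. For Somos-4 it is noted in \cite{CRV}.

\begin{lem}\label{lemCong}
If $y\in B$ and $n\ge0$, then $X_n(y)\in\Z_p$ and
$X_n(y)\equiv x_n\pmod{p^e}$.
\end{lem}
\begin{proof}
The coordinates of $y$ and their inverses lie in $\Z_p$ and are congruent to
those of $\xi$. The function $X_n$ is a polynomial in them over $\Z_p$.
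\end{proof}

One step of the recurrence is the birational map
\[
\varphi(y_0,\ldots,y_{k-1})
=\bigl(y_1,\ldots,y_{k-1},P(y_1,\ldots,y_{k-1})/y_0\bigr).
\]
Let $T^\circ$ be the set of $y\in T$ which extend to a solution
$(y_n)_{n\in\Z}$ of \eqref{rec} with no zero term. For such $y$, induction
gives $y_n=X_n(y)$ for $n\ge0$. Put $B^\circ=B\cap T^\circ$. Let $\mu$ be the
Haar measure of the group $T$, normalized to agree on $U$ with the additive
Haar probability measure of $\Z_p^k$.

\begin{lem}\label{lemMeas}
The set $T\setminus T^\circ$ is null, and $\varphi$ is a bijection of
$T^\circ$ preserving $\mu$. In particular $\mu(B^\circ)>0$.
\end{lem}
\begin{proof}
The map $\varphi$ is a homeomorphism from the subset of $T$ where
$P(y_1,\ldots,y_{k-1})\ne0$ to the subset where
$P(y_0,\ldots,y_{k-2})\ne0$. It preserves $\mu$ by Fubini's theorem, since
$y_0\mapsto c/y_0$ preserves Haar measure on $\Q_p^\times$ for each
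$c\neq 0$. The two omitted hypersurfaces are null. The complement of
$T^\circ$ consists of the points carried into one of them by an iterate of
$\varphi$ or $\varphi^{-1}$, so it is a countable union of null sets.
\end{proof}

\begin{defin}
A \emph{grading} is a real sequence $(g_n)_{n\in\Z}$ such that
\[
g_n+g_{n+k}=\sum_{i=1}^{k-1}m_ig_{n+i}
\qquad\text{for all $n\in\Z$ and all $m\in M$.}
\]
\end{defin}

Using a single $m\in M$, we can express every $g_n$ as an integer linear
combination of $g_0,\ldots,g_{k-1}$. We identify a grading with this vector
of initial values. The gradings then form a subspace $V\subseteq\R^k$
defined over $\Q$. The integer gradings form the lattice $V\cap\Z^k$, which
spans $V$, and $S$ is an automorphism of this lattice.

If $g$ is an integer grading and $(y_n)$ solves \eqref{rec}, then so does
$(p^{g_n}y_n)$. Hence multiplication by $p^g$ preserves $T^\circ$, and
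\begin{equation}\label{gauge}
\varphi(p^gy)=p^{Sg}\varphi(y),\qquad X_n(p^gy)=p^{g_n}X_n(y).
\end{equation}

\section{The tropical recurrence}\label{secTrop}

For a nonzero Laurent polynomial $f$ in $X_0,\ldots,X_{k-1}$ over $\Q_p$ and
$w\in\R^k$, let $f^\flat(w)$ be the minimum of $\langle m,w\rangle$ over the
exponent vectors $m$ of $f$. For fixed $w$ the map $f\mapsto f^\flat(w)$ is a
valuation, trivial on constants, so it extends to nonzero rational
functions. For fixed $f$ the function $f^\flat$ is continuous and positively
homogeneous.

\begin{lem}\label{lemTrop}
For $w\in\R^k$, the sequence $W_n=X_n^\flat(w)$, $n\geq 0$, is the solution
with initial values $w$ of
\begin{equation}\label{trop}
W_n+W_{n+k}=\min_{m\in M}\sum_{i=1}^{k-1}m_iW_{n+i}.
\end{equation}
\end{lem}
\begin{proof}
Write $\nu(f)=f^\flat(w)$. It suffices to show for each $n\ge 0$ that $\nu$
of a Laurent polynomial in $X_n,\ldots,X_{n+k-1}$ is the least value of
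$\nu$ on its monomials. For $n=0$ this is the definition. We pass from $0$
to $1$, the general step being identical.

After multiplying by a monomial, we may assume that
\[
f=\sum_{j\ge0}f_j(X_1,\ldots,X_{k-1})X_k^j=\sum_{j\ge0}f_jP^jX_0^{-j}.
\]
The summands on the right have no monomials in common. Therefore
$\nu(f)=\min_j(\nu(f_j)+j\nu(X_k))$, and each $\nu(f_j)$ is the minimum over
the monomials of $f_j$.
\end{proof}

The valuations of an integral solution of \eqref{rec} are nonnegative. We
therefore examine the nonnegative solutions of \eqref{trop}.

\begin{prop}\label{propPos}
Let $(W_n)_{n\ge0}$ be a nonnegative solution of \eqref{trop}.
\begin{enumerate}
\item If $P$ has type I, then $W=0$.
\item If $P$ contains $z_a^d$ with $\gcd(a,k)=1$, and $W_a=0$, then $W=0$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A constant term in $P$ gives $W_n+W_{n+k}\le0$, so $W=0$. Suppose instead
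that $P$ contains $z_a$, and let $b=k-a$. Then $W_n+W_{n+k}\le W_{n+a}$. It
follows that $W_n\le W_{n+a}$ for $n\ge0$ and $W_{n+b}\le W_n$ for $n\ge a$.
Thus for $n\ge a$ we have
\[
W_n\le W_{n+a}\le W_{n+ab}\le W_n.
\]
So $W_{n+a}=W_n$, which forces $W_{n+k}=0$ for all $n\ge a$. Running
\eqref{trop} backwards gives $W=0$.

(2) Again let $b=k-a$. Since $W_n+W_{n+k}\le dW_{n+a}$, a zero at an index
$j\ge a$ produces zeros at $j+b$ and $j-a$. Starting from $j=a$, we obtain a
zero at every nonnegative index of the form $a+ib-i'a$ with $i,i'\ge0$. As
$\gcd(a,b)=1$, every nonnegative integer has this form.
\end{proof}

For the rest of the section let $P$ have type III. Constant sequences now
solve \eqref{trop}, and we have to work modulo gradings. For a real sequence
$W$ define
\[
d_n(W)=\sum_{z_az_b}(W_n+W_{n+k}-W_{n+a}-W_{n+b}),
\]
where $z_az_b$ runs over the monomials of $P$. Also define
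\[
H=\prod_{n=0}^{k-1}\ \prod_{z_az_b}\frac{X_nX_{n+k}}{X_{n+a}X_{n+b}}.
\]
By \eqref{gauge}, $H(p^gy)=H(y)$ for every integer grading $g$.

\begin{prop}\label{propNeg}
There is an $\varepsilon>0$ such that
$H^\flat(w)\le-\varepsilon\operatorname{dist}(w,V)$ for all $w\in\R^k$.
\end{prop}
\begin{proof}
Let $W$ be the solution of \eqref{trop} with initial values $w$. By Lemma
\ref{lemTrop}, $H^\flat(w)=d_0(W)+\cdots+d_{k-1}(W)$. Every summand of every
$d_n(W)$ is at most $0$, so $H^\flat(w)\le0$.

Suppose that $H^\flat(w)=0$, so that all these summands vanish for
$0\le n<k$. Fix a monomial $z_az_b$ of $P$, and let $(g_n)_{n\in\Z}$ be the
solution of
\[
g_n+g_{n+k}=g_{n+a}+g_{n+b}
\]
with initial values $w$. Then $g_n=W_n$ for $0\le n<2k$. For any other
monomial $z_{a'}z_{b'}$ of $P$, the sequence
$g_n+g_{n+k}-g_{n+a'}-g_{n+b'}$ satisfies the same linear recurrence as $g$.
It vanishes for $0\le n<k$, hence for all $n$. So $w\in V$.

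Thus $H^\flat<0$ off $V$. Adding a grading to $W$ gives another solution of
\eqref{trop} with the same $d_n$, so $H^\flat$ is invariant under translation
by $V$. The proposition follows from homogeneity and the compactness of the
unit sphere of $V^\perp$.
\end{proof}

The next lemma points in the opposite direction. It sums the relations to
obtain a second difference, a device familiar from work on degree growth
(cf.\ \cite{GP}).

\begin{lem}\label{lemConc}
If $(W_n)_{n\ge0}$ is any sequence of nonnegative integers, then
$d_n(W)+\cdots+d_{n+k-1}(W)\ge0$ for infinitely many $n$.
\end{lem}
\begin{proof}
Write $[a]=1+S+\cdots+S^{a-1}$, so that
\[
1+S^k-S^a-S^{k-a}=(S-1)^2[a][k-a].
\]
By the symmetry of the monomials of $P$, the sum defining $d_n(W)$ is
unchanged when $a,b$ are replaced by $k-a,k-b$. Adding the two versions gives
\[
2d_n(W)=\bigl((S-1)^2u\bigr)_n,\qquad
u=\sum_{z_az_b}\bigl([a][k-a]+[b][k-b]\bigr)W.
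\]
Note that $u_n\ge0$. Put $s_n=u_{n+1}-u_n$. If the lemma failed, we would have
$s_{n+k}\le s_n-2$ for all large $n$. Then $s_n\to-\infty$ and so
$u_n\to-\infty$, a contradiction.
\end{proof}

\begin{lem}\label{lemQuasi}
There is an $L\ge1$ such that every grading is a polynomial in $n$ on each
residue class modulo $L$.
\end{lem}
\begin{proof}
Let $z_az_b$ occur in $P$. If $a+b=k$, then every grading is annihilated by
$(S^a-1)(S^b-1)$. Otherwise every grading is annihilated by the nonzero
operator
\[
S^a+S^b-S^{k-a}-S^{k-b}=(S^a+S^b)(1-S^{k-a-b}).
\]
In both cases all nonzero roots of the operator are roots of unity. Take $L$
to be a common multiple of their orders.
\end{proof}

\section{Returning orbits}\label{secRet}

We can now state the form of singularity confinement that we need.

\begin{thm}\label{thmRet}\
\begin{enumerate}
\item If $P$ has type I, then $\varphi^N(y)=y'$ for some $N\ge1$ and
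$y,y'\in B^\circ$.
\item If $P$ has type II, then either the same conclusion holds, or
$X_n(y)\to0$ as $n\to\infty$ for some $y\in B^\circ$.
\item If $P$ has type III and $L\ge1$, then $\varphi^N(y)=p^gy'$ for some
positive multiple $N$ of $L$, some integer grading $g$, and some
$y,y'\in B^\circ$.
\end{enumerate}
\end{thm}

Part (1) says that whatever singularities the orbit of $\xi$ meets modulo
$p$, it emerges from them and comes back to its starting point modulo $p^e$.

For the two lemmas below, let $\Lambda$ be either $\{0\}$ or $V\cap\Z^k$, and
let $\|w\|$ be the distance from $w$ to the span of $\Lambda$. Choose a set
$\mathcal R$ of representatives for $\Z^k/\Lambda$, and put
\[
F=\bigcup_{w\in\mathcal R}p^wU.
\]
The sets $p^gF$ for $g\in\Lambda$ partition $T$. The first lemma shows that
substantial cancellation in a rational function is rare.

\begin{lem}\label{lemFinite}
Let $f$ be a nonzero rational function over $\Q_p$ and let $\varepsilon>0$.
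For all $y\in F$ outside a set of finite measure,
\[
\bigl|v(f(y))-f^\flat(v(y))\bigr|<\varepsilon\|v(y)\|.
\]
\end{lem}
\begin{proof}
Write $f=f_1/f_2$, where $f_1,f_2$ are polynomials of degree at most $D\ge1$
in each variable. Choose $c$ so that the valuations of their nonzero
coefficients lie in $[-c,c]$. For $w\in\Z^k$ we can write
\[
f_i(p^wz)=p^{r_i}h_i(z),\qquad |r_i-f_i^\flat(w)|\le c,
\]
where $h_i$ has coefficients in $\Z_p$, at least one of them a unit.

If the inequality fails at $y=p^wz$ with $z\in U$, then
$v(h_i(z))\ge\varepsilon\|w\|-2c$ for $i=1$ or $i=2$. By Lemma
\ref{lemSub}, the points of $p^wU$ where it fails have measure at most
\[
2kD\,p^{-(\varepsilon\|w\|-2c)/(kD)}.
\]
The group $\Z^k/\Lambda$ embeds as a lattice in the quotient of $\R^k$ by the
span of $\Lambda$, and $\|\cdot\|$ is a norm on that quotient. So these
bounds have a finite sum over $w\in\mathcal R$.
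\end{proof}

The second lemma is the usual argument for Poincar\'e recurrence.

\begin{lem}\label{lemPoin}
Let $L\ge1$. Suppose that $\varphi^N(y)\ne p^gy'$ for all positive multiples
$N$ of $L$, all $g\in\Lambda$, and all $y,y'\in B^\circ$. Let
$E\subseteq T^\circ$ be a measurable set with $p^gE=E$ for all $g\in\Lambda$
and $\mu(E\cap F)<\infty$. Then for almost every $y\in B^\circ$, only
finitely many $n\ge0$ satisfy $\varphi^n(y)\in E$.
\end{lem}
\begin{proof}
Let $n$ range over the nonnegative integers in one class modulo $L$, and let
$g$ range over $\Lambda$. We claim that the sets $p^g\varphi^n(B^\circ)$ are
pairwise disjoint. Suppose $p^g\varphi^n(y)=p^{g'}\varphi^{n'}(y')$ with
$n\ge n'$. By \eqref{gauge}, $\varphi^{n-n'}(y)=p^hy'$ for
$h=S^{-n'}(g'-g)\in\Lambda$. The hypothesis gives $n=n'$. Then $h=0$ because
$y,y'\in U$, which proves the claim.

Consequently
\[
\sum_n\mu\bigl(\varphi^n(B^\circ)\cap E\bigr)
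=\sum_n\sum_g\mu\bigl(p^g\varphi^n(B^\circ)\cap E\cap F\bigr)
\le\mu(E\cap F).
\]
Summing over the $L$ classes and using Lemma \ref{lemMeas}, we get
\[
\sum_{n\ge0}\mu\{y\in B^\circ:\varphi^n(y)\in E\}<\infty.
\]
The Borel--Cantelli lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmRet}]
For (1) and (2), take $\Lambda=\{0\}$ and $L=1$, so that $F=T$. Suppose that no
point of $B^\circ$ returns to $B^\circ$. For integers $i\ge1$ and $j\ge0$, let
$E_{ij}$ be the set of $y\in T^\circ$ such that
\[
\|v(y)\|\le i\qquad\text{or}\qquad
\bigl|v(X_j(y))-X_j^\flat(v(y))\bigr|\ge\|v(y)\|/i.
\]
These countably many sets have finite measure by Lemma \ref{lemFinite}. By
Lemma \ref{lemPoin} there is a $y\in B^\circ$ whose forward orbit visits each
of them finitely often.

Put $\rho_n=\|v(\varphi^n(y))\|$. Then $\rho_n\to\infty$, and the unit vectors
$w^{(n)}=v(\varphi^n(y))/\rho_n$, defined for large $n$, satisfy
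\[
X_j^\flat(w^{(n)})-\frac{v(X_{n+j}(y))}{\rho_n}\longrightarrow0
\qquad\text{for each }j\ge0.
\]
By Lemma \ref{lemCong}, $v(X_{n+j}(y))\ge0$. So by Lemma \ref{lemTrop}, every
limit point of $(w^{(n)})$ is the initial vector of a nonzero, nonnegative
solution $W$ of \eqref{trop}.

In type I this contradicts Proposition \ref{propPos}(1), and (1) follows. In
type II, let $z_a^d$ be the given monomial. If $v(X_{n+a}(y))$ were bounded
along a subsequence, then a limit point taken along that subsequence would
have $W_a=0$. This contradicts Proposition \ref{propPos}(2). Hence
$X_n(y)\to0$, proving (2).

For (3), take $\Lambda=V\cap\Z^k$ and
\[
E=\{y\in T^\circ:v(H(y))\ge0\}.
\]
This set is invariant under each $p^g$ with $g\in\Lambda$. By Proposition
\ref{propNeg}, its points satisfy
$v(H(y))-H^\flat(v(y))\ge\varepsilon\|v(y)\|$. So $\mu(E\cap F)<\infty$ by
Lemma \ref{lemFinite}.

Now let $y\in B^\circ$ be arbitrary. The numbers $W_n=v(X_n(y))$, $n\geq0$,
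are nonnegative integers, and
\[
v\bigl(H(\varphi^n(y))\bigr)=d_n(W)+\cdots+d_{n+k-1}(W).
\]
By Lemma \ref{lemConc}, the orbit of $y$ visits $E$ infinitely often. Thus the
conclusion of Lemma \ref{lemPoin} is false. Its hypothesis on $B^\circ$ must
fail, which is assertion (3).
\end{proof}

\section{Periodicity}\label{secPer}

A single returning deformation controls the residues of the original solution.

\begin{thm}\label{thmMain}
Let \eqref{rec} be Laurent over $\Z_p$, with $P$ of type I, II or III. Then
every solution with initial values in $\Z_p^\times$ is eventually periodic
modulo $p^e$ for all $e\ge1$. In type I it is periodic.
\end{thm}
\begin{proof}
All congruences are modulo $p^e$. If $\varphi^N(y)=y'$ with
$y,y'\in B^\circ$, then Lemma \ref{lemCong} gives
\[
x_{n+N}\equiv X_{n+N}(y)=X_n(y')\equiv x_n\qquad(n\ge0).
\]
If $X_n(y)\to0$ for some $y\in B^\circ$, the same lemma gives $x_n\equiv0$ for
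large $n$. By Theorem \ref{thmRet}, this settles types I and II.

In type III, apply Theorem \ref{thmRet}(3) with $L$ as in Lemma
\ref{lemQuasi}. By \eqref{gauge},
\begin{equation}\label{ret}
X_{n+N}(y)=p^{g_n}X_n(y').
\end{equation}
Fix a residue class modulo $N$. On it $g_n$ is a polynomial in $n$ taking
integer values, so there are three cases.
\begin{enumerate}
\item[(a)] We have $g_n=0$ throughout the class. Then $x_{n+N}\equiv x_n$ for
all $n\ge0$ in the class.
\item[(b)] We have $g_n\ge1$ for large $n$ in the class. Then
$x_{n+N}\equiv p^{g_n}x_n$, and applying this $e$ times gives
$x_{n+eN}\equiv0$ for such $n$.
\item[(c)] We have $g_n\le-1$ for large $n$ in the class. Then
$x_n\equiv p^{-g_n}x_{n+N}$, and applying this $e$ times gives $x_n\equiv0$
for such $n$.
\end{enumerate}
In every case $x_n$ is eventually constant modulo $p^e$ on the class.
\end{proof}

\begin{cor}\label{corInt}
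Let \eqref{rec} be Laurent over $\Z$, with $P$ of type I, II or III, and let
$m\ge2$. Every solution whose initial values are integers prime to $m$ is
eventually periodic modulo $m$, and periodic in type I. In particular, every
Gale--Robinson sequence is eventually periodic modulo every $m$.
\end{cor}
\begin{proof}
The terms are rational numbers with denominators prime to $m$. Apply Theorem
\ref{thmMain} to each prime dividing $m$, and take a common multiple of the
periods. The last statement follows from Proposition \ref{propFZ}.
\end{proof}

\begin{rem}
The word ``eventually'' cannot be dropped in types II and III. The recurrence
$x_nx_{n+2}=2x_{n+1}^2$ has both types, is Laurent over $\Z$, and has the
solution $x_n=2^{n(n-1)/2}$.
\end{rem}

For recurrences like those of Gale and Robinson, convergence to zero is the
only obstruction. Call $P=\sum_{1\le a\le k/2}\alpha_az_az_{k-a}$
\emph{primitive bilinear} if $k$ and the indices $a$ with $\alpha_a\ne0$ have
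greatest common divisor $1$.

\begin{thm}\label{thmDich}
Let \eqref{rec} be Laurent over $\Z_p$, with $P$ primitive bilinear. A
solution with initial values in $\Z_p^\times$ either is periodic modulo every
power of $p$ or tends to $0$ in $\Z_p$.
\end{thm}
\begin{proof}
A grading is annihilated by the greatest common divisor of the polynomials
$(S^a-1)(S^{k-a}-1)$ with $\alpha_a\ne0$. The roots of this divisor are roots
of unity of multiplicity at most two. A double root $\zeta$ satisfies
$\zeta^a=\zeta^{k-a}=1$ for all these $a$, so $\zeta=1$. Hence, for a suitable
$L$, every grading has the form $g_n=cn+h_n$ with $h_{n+L}=h_n$.

The recurrence is unchanged by reversing the order of the indices. So $X_n$
is a Laurent polynomial over $\Z_p$ for negative $n$ as well. Fix $e$, and
obtain \eqref{ret} using the above $L$. It holds for all $n\in\Z$.

If $c\ne0$, then case (a) in the proof of Theorem \ref{thmMain} never occurs,
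so $x_n\equiv0\pmod{p^e}$ for large $n$. Suppose that $c=0$. For $0\le n<k$
both $X_n(y)$ and $X_n(y')$ are units, so \eqref{ret} gives
\[
g_n=v(X_{n+N}(y))\ge0,\qquad g_n=g_{n-N}=-v(X_{n-N}(y'))\le0.
\]
Thus $g=0$, and the solution is periodic modulo $p^e$.

For each $e$, then, the solution is periodic or eventually zero modulo $p^e$.
If it is periodic for one $e$, then it contains infinitely many units, so it
is periodic for every $e$.
\end{proof}

\begin{cor}\label{corSomos}
Let $4\le k\le7$ and $P=\sum_{1\le a\le k/2}\alpha_az_az_{k-a}$ with all
$\alpha_a\in\Z_p^\times$. Every solution with initial values in $\Z_p^\times$
is periodic modulo every power of $p$. In particular, the Somos-$k$ sequence
is periodic modulo every $m$.
\end{cor}
\begin{proof}
By Proposition \ref{propFZ} and Theorem \ref{thmDich}, it suffices to show
that infinitely many terms are units. Suppose otherwise.

If $k$ is even, let $x_j$ be the last unit, so $j\ge k-1$. In \eqref{rec} with
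$n=j-k/2$, the term $\alpha_{k/2}x_j^2$ is a unit. Every other term has a
factor $x_i$ with $i>j$, so is divisible by $p$. This is impossible.

If $k$ is odd, consider the pairs $i<j$ such that $x_i,x_j$ are units and
$j-i$ is odd and at most $k$. One of them is $(k-2,k-1)$. Let $\sigma\geq k$
be the largest sum $i+j$ among these pairs. Up to unit coefficients, the terms
of \eqref{rec} with $n=(\sigma-k)/2$ are all the products $x_ix_j$ with
$i+j=\sigma$ and $0<j-i\le k$. One of them is a unit, so at least two are.
Call these $x_ix_j$ and $x_{i'}x_{j'}$, where $i<i'<j'<j$. One of $i',j'$ has
parity opposite to $j$, and it forms with $j$ a pair of sum greater than
$\sigma$. This is again impossible.
\end{proof}

We have not been able to remove the hypothesis on the monomials of $P$. For
general $P$ the tropical recurrence may have nonnegative solutions which
vanish at some indices and are not gradings, and our argument does not
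control orbits near these. We leave the general statement open.

\begin{conj}
If \eqref{rec} is Laurent over $\Z$, then its solution with initial values
$1,\ldots,1$ is eventually periodic modulo every $m$.
\end{conj}

\section{Interpolation and zeros}\label{secInt}

Once an orbit is known to return, Skolem's method applies as in Bell's
treatment of automorphisms \cite{Be}. Let $\Z_p\langle t\rangle$ denote the
ring of power series over $\Z_p$, in one or several variables, whose
coefficients tend to $0$. We use the following theorem of Poonen \cite{Po}.
If $\psi\in\Z_p\langle t_0,\ldots,t_{k-1}\rangle^k$ satisfies
$\psi(t)\equiv t\pmod{p^c}$ with $c>1/(p-1)$, then there is a
$G\in\Z_p\langle t_0,\ldots,t_{k-1},j\rangle^k$ such that $G(t,j)=\psi^j(t)$
for all integers $j\ge0$.

\begin{prop}\label{propInt}
Let \eqref{rec} be Laurent over $\Z_p$, and suppose that the solution with
initial values $\xi\in U$ is periodic modulo $p$. Then there are $N\ge1$ and
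$f_0,\ldots,f_{N-1}\in\Z_p\langle j\rangle$ such that $x_{r+jN}=f_r(j)$ for
$0\le r<N$ and $j\ge0$.
\end{prop}
\begin{proof}
Let $N_0$ be a period modulo $p$, and let
$\Phi=(X_{N_0},\ldots,X_{N_0+k-1})$. Since $\Phi$ consists of Laurent
polynomials over $\Z_p$ and $\Phi(\xi)\equiv\xi\pmod p$, the map
\[
\psi(t)=p^{-1}\bigl(\Phi(\xi+pt)-\xi\bigr)
\]
lies in $\Z_p\langle t\rangle^k$. Modulo $p$ it is affine, and its linear part
is the Jacobian matrix of $\Phi$ at $\xi$. The Jacobian determinant of
$\varphi$ is $\pm X_k/X_0$, so that of $\Phi$ is
\[
\pm\frac{X_{N_0}\cdots X_{N_0+k-1}}{X_0\cdots X_{k-1}}.
\]
This is a unit at $\xi$. As the affine group of $\F_p^k$ is finite, some
iterate of $\psi$ has the form $\psi^l(t)=t+ph(t)$ with
$h\in\Z_p\langle t\rangle^k$. By induction
$\psi^{li}(t)\equiv t+iph(t)\pmod{p^2}$, so $\psi^{lp}(t)\equiv t\pmod{p^2}$.

Let $G$ interpolate the iterates of $\psi^{lp}$, and put $N=N_0lp$. The
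identity $X_{n+N_0}=X_n\circ\Phi$ holds at every point of $\xi+p\Z_p^k$,
because $\Phi$ maps this subset of $U$ to itself. Hence we can take
$f_r(j)=X_r(\xi+pG(0,j))$.
\end{proof}

\begin{cor}
In the situation of Proposition \ref{propInt}, let $\pi_e$ be the least period
modulo $p^e$. Unless the solution is itself a periodic sequence,
$\pi_{e+1}=p\,\pi_e$ for all large $e$.
\end{cor}
\begin{proof}
Some $f_r$ is nonconstant, so the minimum $\delta$ of $v(f_r'(j))$ over all $r$
and all $j\ge0$ is finite. We have
\[
f_r(j+p^i)-f_r(j)\equiv p^if_r'(j)\pmod{p^{2i}}.
\]
So for $i>\delta$, the number $Np^i$ is a period modulo $p^e$ exactly when
$i+\delta\ge e$. For large $e$ it follows that $\pi_e$ divides
$Np^{e-\delta}$ but not $Np^{e-\delta-1}$. Thus $v(\pi_e)=v(N)+e-\delta$. The
part of $\pi_e$ prime to $p$ divides both $N$ and $\pi_{e+1}$, so it is
eventually constant.
\end{proof}

\begin{thm}\label{thmDML}
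Let $K$ be a field of characteristic zero. Suppose that either
\begin{itemize}
\item \eqref{rec} is Laurent over $K$ and $P$ has type I, or
\item $4\le k\le7$ and $P=\sum_{1\le a\le k/2}\alpha_az_az_{k-a}$ with all
$\alpha_a\in K^\times$.
\end{itemize}
Let $(x_n)$ be a solution with initial values in $K^\times$, and let $Y$ be a
closed subvariety of affine $k$-space over $K$. Then
\[
\{n\ge0:(x_n,\ldots,x_{n+k-1})\in Y\}
\]
is the union of a finite set and finitely many arithmetic progressions.
\end{thm}
\begin{proof}
Sets of the stated form are closed under finite intersection, so we may assume
that $Y$ is defined by one polynomial $Q$. We may also assume that $K$ is
generated over $\Q$ by the initial values and the nonzero coefficients of $P$
and $Q$. Cassels \cite{Ca} proved that a finitely generated field of
characteristic zero embeds in $\Q_p$, for infinitely many $p$, in such a way
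that a prescribed finite set of nonzero elements become units. Fix an
embedding for which our generators are units.

We check that the recurrence is Laurent over $\Z_p$. Let $\mathcal O$ be the
localization of $\Z_p[X_0,\ldots,X_{k-1}]$ at the prime ideal $(p)$. The
reduction of $P$ modulo $p$ is nonzero, so the reduced recurrence has a
generic solution with nonzero terms. By induction, each $X_n$ is a unit of
$\mathcal O$ which reduces to the corresponding term. A Laurent polynomial
lying in $\mathcal O$ has coefficients in $\Z_p$, as required.

By Theorem \ref{thmMain} or Corollary \ref{corSomos}, the solution is periodic
modulo $p$. By Proposition \ref{propInt}, for each $0\le r<N$ the function
\[
j\longmapsto Q(x_{r+jN},\ldots,x_{r+jN+k-1})
\]
is given by an element of $\Z_p\langle j\rangle$. By Strassmann's theorem,
such a series either is zero or has finitely many zeros in $\Z_p$.
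\end{proof}

\begin{rem}
The proof also shows that $x_{jN},\ldots,x_{jN+k-1}$ are nonzero for every
$j\ge0$, since they are $p$-adic units. So for these recurrences every
singularity reached from nonzero initial values is confined, with no
genericity assumption.
\end{rem}

\appendix
\section{A basic estimate}\label{app}

Bounds of the following kind are well known. We give a proof because Lemma
\ref{lemFinite} needs one which does not depend on the coefficients.

\begin{lem}\label{lemSub}
Let $h$ be a polynomial in $k\geq1$ variables over $\Z_p$, of degree at most
$D\ge1$ in each variable, with at least one unit coefficient. For real $s$,
the set of $z\in\Z_p^k$ with $v(h(z))\ge s$ has additive Haar measure at most
$kD\,p^{-s/(kD)}$.
\end{lem}
\begin{proof}
We may assume $s>0$. First let $k=1$. Over an algebraic closure of $\Q_p$,
Gauss's lemma writes $h$ as a unit times at most $D$ factors $\alpha z-\beta$
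with $\min(v(\alpha),v(\beta))=0$. If $v(h(z))\ge s$, then one factor has
valuation at least $s/D$ at $z$. For that factor $\alpha$ must be a unit. Any
two points of $\Z_p$ at which it has valuation at least $s/D$ therefore differ
by an element of valuation at least $s/D$. So each factor accounts for a set
of measure at most $p^{-s/D}$.

For $k>1$, write $h=\sum_jh_j(z')z_k^j$ with $z'\in\Z_p^{k-1}$, and choose an
$h_j$ having a unit coefficient. By induction, the set of $z'$ with
$v(h_j(z'))\ge s(k-1)/k$ has measure at most $(k-1)D\,p^{-s/(kD)}$. For any
other $z'$, divide $h(z',z_k)$ by a coefficient of least valuation. The
resulting polynomial in $z_k$ has valuation at least $s/k$ wherever
$v(h)\ge s$. By the first case, these $z_k$ have measure at most
$D\,p^{-s/(kD)}$. Adding the two bounds proves the lemma.
\end{proof}

\end{document}
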